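\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Viable Inflation from a Stable Polytropic Fluid in Classical and Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vacuum fluctuations of a barotropic fluid with a real and subluminal sound speed can produce the observed primordial perturbations. The fluid behaves as a constant vacuum energy plus a polytrope of index $\gamma$, and its sound speed grows during inflation. From the perturbation equations of the fluid itself we obtain the spectral index $n_s=6-4/(3\gamma-1)$, with vanishing running and a negligible tensor-to-scalar ratio. At $\gamma=3/5$ the nonlinear action is scale invariant, and the fluctuations are weakly coupled however small the sound speed is. We calculate the bispectrum at this point in closed form. It has no free parameter and satisfies $0\le f_{NL}\le 118/243$ for all triangles. A stable barotropic fluid cannot end inflation by itself, so we also construct a causal dissipative exit, triggered by the density, which preserves these predictions. For $\gamma\simeq0.598$ the amplitude, the spectral index, the running, the tensor-to-scalar ratio and the non-Gaussianity all agree with the current data. In loop quantum cosmology the same equation of state gives a nonsingular background.
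\end{abstract}

\maketitle

\section{Introduction}

The microwave background shows that the primordial perturbations are adiabatic, almost Gaussian and slightly red tilted, and no primordial gravitational waves have been seen so far \cite{planck,planckng,bk,act}. These properties are usually attributed to a slowly rolling scalar field. It is natural to ask whether a fluid, specified only by its equation of state (EoS), can do the same. Fluids with a generalized EoS, often called imperfect fluids, can reproduce a wide range of expansion histories \cite{no}, and expressions for their inflationary indices were proposed in Ref.~\cite{bnos}.

Oikonomou \cite{oik} reconstructed the EoS $p=p(\rho)$ for four inflationary and three bouncing cosmologies, both in classical cosmology and in Loop Quantum Cosmology (LQC). Three of the classical models gave an acceptable spectral index, but all three had $r\simeq0.13$, so that none was viable. Bamba and Odintsov \cite{bo} found viscous fluids whose indices do fit the Planck data. In these works, however, the indices are those of a scalar field with the same Hubble rate. They are not obtained from the fluctuations of the fluid. The distinction matters, because a barotropic fluid that imitates slow roll has $dp/d\rho\simeq-1$ and is unstable at short wavelengths.

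The fluctuations of a stable inflating fluid were calculated by Chen, Firouzjahi, Namjoo and Sasaki \cite{chen}, whose work is the closest to ours. For a constant sound speed $c_s$ they found $n_s-1=3(1-c_s^2)$, so a red tilt requires superluminal sound. The barotropic models of Ref.~\cite{rms} have the same defect. Ref.~\cite{chen} closes by asking whether a time dependent sound speed can remove it. A varying sound speed is a known source of scale invariance in other settings \cite{apl,kp,mn}. In particular, Armend\'ariz-Pic\'on and Lim \cite{apl} used a polytrope with a decreasing sound speed in a decelerating Universe, although the resulting perturbations must be stretched afterwards. Such mechanisms generically become strongly coupled after a limited range of scales \cite{bsz,jk}.

The purpose of this paper is to answer the question of Ref.~\cite{chen} in the affirmative, and thereby to obtain a fluid which is stable, causal and fully compatible with the data. We follow the curvature perturbation on surfaces of uniform density. This is the relevant quantity when the end of inflation is set off by the density, an idea familiar from thermal and hybrid inflation \cite{ls,linde}.

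Our main results are the following. Firstly, a vacuum energy plus a polytrope with $1/3<\gamma<1$ has the power-law spectrum (\ref{spectrum}) and the indices (\ref{indices}), so the observed red tilt is obtained with $0<c_s^2\le1/3$. Secondly, at $\gamma=3/5$ the nonlinear action (\ref{action}) is scale invariant and its only coupling is the amplitude of the spectrum, so there is no $1/c_s^2$ enhancement of the non-Gaussianity. Thirdly, the bispectrum at this point is given by Eq.~(\ref{bispectrum}), and it differs from the leading order bispectrum of every slow-roll $P(X,\phi)$ model. Finally, we give an explicit exit to the radiation era and a set of parameters for which all the observables are acceptable. As in the works above, the fluid is phenomenological, and we do not derive its EoS from a microscopic theory.

The paper is organized as follows. In section II we derive the background and perturbation equations of a general stable barotropic fluid. In section III we introduce the polytropic model, calculate its spectrum and bispectrum, describe the exit, compare with the data and discuss the LQC case. The conclusions come last, and the bispectrum integrals are evaluated in the Appendix.

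\section{Stable Fluids and their Perturbations: General Formalism}

We consider a flat Friedmann-Robertson-Walker background with scale factor $a(t)$ and Hubble rate $H$, and we set $\kappa^2=8\pi G$. The fluid is irrotational and has the EoS $p=-\rho+f(\rho)$ with $f>0$. Its squared sound speed is $c_s^2=dp/d\rho$, and we call it stable and causal if $0<c_s^2\le1$.

\subsection{Classical Fluids}

The Friedmann and continuity equations give
\begin{equation}\label{background}
H^2=\frac{\kappa^2\rho}{3}\, ,\qquad \epsilon\equiv-\frac{\dot H}{H^2}=\frac{3f}{2\rho}\, ,\qquad
\dot\rho=-3Hf\, ,\qquad \dot f=-3H(1+c_s^2)f\, .
\end{equation}
The last equation shows that $f$ varies slowly only if $c_s^2\simeq-1$. Indeed, the three models of Ref.~\cite{oik} with an acceptable spectral index are the quasi-de Sitter model, the first constant-roll model and the singular bounce, and at the parameters used there they have $c_s^2=-1$, $-0.993$ and $-1$ respectively. Their short wavelength modes grow exponentially and have no adiabatic vacuum. Moreover, the approximate formulas used there, $n_s\simeq1-6f/\rho$ and $r\simeq24f/\rho$, imply $r\simeq4(1-n_s)$, so they cannot fit the data for any choice of $f$.

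For a stable fluid, $f$ decreases at least as fast as $a^{-3}$, and both $\rho$ and $p$ decrease as the Universe expands. Hence if $\rho+3p<0$ at one time, this remains true at all later times, and $\rho$ tends to the positive constant $V=-\lim_{a\to\infty} p$. A stable inflating fluid is therefore a vacuum energy $V$ plus a diluting component $\sigma=\rho-V$ of non-negative pressure, as is known from the study of dark energy \cite{linder}. Such a fluid never stops inflating, so the barotropic description must cease to hold at some stage. We assume that this happens when $\sigma$ reaches a fixed value $\sigma_e$, the density being the only thermodynamic variable of the fluid. A realization is given in section \ref{secexit}.

We now turn to the scalar perturbations. In the Newtonian gauge we write
\begin{equation}
ds^2=-(1+2\Phi)dt^2+a^2(1-2\Phi)d\bm{x}^2\, ,\qquad u_i=\partial_i\theta\, ,\qquad D=\frac{\delta\rho}{f}\, ,\qquad \Delta=D-3H\theta\, ,
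\end{equation}
where $u^\mu$ is the four-velocity. For a mode of wavenumber $k$, the continuity, Euler and Poisson equations are \cite{mfb}
\begin{equation}\label{linear}
\dot D=3\dot\Phi+\frac{k^2}{a^2}\theta\, ,\qquad \dot\theta=-c_s^2\Delta-\Phi\, ,\qquad
\Phi=-g\Delta\, ,\qquad g\equiv\epsilon\,\frac{a^2H^2}{k^2}\, ,
\end{equation}
and the momentum constraint is $\dot\Phi+H\Phi=-\epsilon H^2\theta$. The curvature perturbations on uniform density and on comoving surfaces are respectively
\begin{equation}
\zeta=-\Phi+\frac{D}{3}\, ,\qquad \mathcal{R}=-\Phi+H\theta\, .
\end{equation}
The definition of $\Delta$ and the Poisson equation give $(1+3g)\Delta=3(\zeta-H\theta)$. Then Eqs.~(\ref{linear}) close on the pair $(\zeta,\theta)$,
\begin{equation}\label{system}
\dot\zeta=\frac{k^2}{3a^2}\,\theta\, ,\qquad \dot\theta=-3C(\zeta-H\theta)\, ,\qquad C\equiv\frac{c_s^2-g}{1+3g}\, ,
\end{equation}
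and by eliminating $\theta$ we obtain
\begin{equation}\label{exact}
\ddot\zeta+(2-3C)H\dot\zeta+C\frac{k^2}{a^2}\zeta=0\, .
\end{equation}
The normalization follows from the quadratic action of a fluid coupled to gravity \cite{mfb,chen},
\begin{equation}
S_2=\frac12\int dt\,d^3x\,\frac{a^3f}{c_s^2H^2}\left[\dot{\mathcal{R}}^2-\frac{c_s^2}{a^2}(\nabla\mathcal{R})^2\right] .
\end{equation}
The Euler equation and the momentum constraint give $\dot{\mathcal{R}}=-Hc_s^2\Delta$, so the momentum conjugate to $\mathcal{R}=g\Delta+H\theta$ is $-a^3f\Delta/H$. Thus $[\Delta,\theta]=i/(a^3f)$ for each mode, and the mode functions of $\zeta$ satisfy
\begin{equation}\label{wronskian}
\zeta_k\dot\zeta_k^*-\zeta_k^*\dot\zeta_k=\frac{ik^2(1+3g)}{9a^5f}\, .
\end{equation}
Equations (\ref{exact}) and (\ref{wronskian}) are exact in linear theory, for any EoS.

In slow-roll inflation $\zeta$ and $\mathcal{R}$ coincide outside the horizon, but for a stable fluid they need not \cite{rms,rms2}. Our exit takes place on a surface of uniform density, so it is $\zeta$ that is passed on to the radiation era. The result of Ref.~\cite{chen} concerns $\mathcal{R}$, which is appropriate when inflation ends at a fixed value of a scalar field.

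For an exit at fixed density, a constant sound speed fails by a wide margin. With $H$ and $c_s$ constant and $g$ negligible, Eq.~(\ref{exact}) is solved by Hankel functions of order $|2-3c_s^2|/2$. The normalization (\ref{wronskian}) then gives $k^3|\zeta_k|^2\propto k^{5-|2-3c_s^2|}$ at long wavelengths, up to a logarithm at $c_s^2=2/3$. Hence $n_s>4$ for every $0<c_s^2\le1$, and the sound speed has to vary.

\subsection{Loop Quantum Cosmology Fluids}

With holonomy corrections only, the effective Friedmann equation is \cite{as}
\begin{equation}\label{lqc}
H^2=\frac{\kappa^2\rho}{3}\left(1-\frac{\rho}{\rho_c}\right) ,
\end{equation}
where $\rho_c$ is the critical density, and the continuity equation is unchanged. The monotonicity of $\rho$, $p$ and $f$ found above used only the continuity equation. Therefore in LQC too, a stable expanding fluid whose pressure is negative at one time has $\rho\to V>0$. It approaches a de Sitter state with $H^2=\kappa^2V(1-V/\rho_c)/3$, so holonomy corrections do not provide an exit.

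\section{Inflation from a Polytropic Fluid}

\subsection{The Equation of State and the Observational Indices}

The model we shall study has the EoS
\begin{equation}\label{eos}
p=-V+p_\sigma\, ,\qquad p_\sigma=\frac{\sigma_0}{3\gamma}\left[\left(1+\frac{\sigma}{\sigma_0}\right)^{\gamma}-1\right] ,\qquad \sigma=\rho-V>0\, ,
\end{equation}
with positive constants $V$, $\sigma_0$ and with $1/3<\gamma<1$. Its sound speed satisfies
\begin{equation}\label{sound}
0<c_s^2=\frac13\left(1+\frac{\sigma}{\sigma_0}\right)^{\gamma-1}\le\frac13
\end{equation}
at all densities, so the fluid is stable and causal. Only the polytropic regime $\sigma\gg\sigma_0$ matters for the spectrum, and the form (\ref{eos}) serves to keep the sound speed bounded as $\sigma\to0$.

For $\sigma_0\ll\sigma\ll V$ the Hubble rate has the constant value $H_V=\kappa\sqrt{V/3}$, and $p_\sigma\simeq c_s^2\sigma/\gamma\ll\sigma$. Up to relative corrections of order $\epsilon$ and $c_s^2$ we then have
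\begin{equation}\label{powers}
f\simeq\sigma\propto a^{-3}\, ,\qquad \epsilon\propto a^{-3}\, ,\qquad c_s\propto a^{1-1/\nu}\, ,\qquad \nu\equiv\frac{2}{3\gamma-1}>1\, .
\end{equation}
The sound speed grows, but the comoving sound horizon $c_s/(aH)\propto a^{-1/\nu}$ shrinks. We denote by $k_i$ the value of $aH/c_s$ at the onset of inflation, defined as the time $a=a_i$ at which the power laws (\ref{powers}) extrapolate to $\epsilon=1$. Likewise $k_e=a_eH_V/c_e$ is its value at $\sigma=\sigma_e$, where the sound speed is $c_e$. We consider the modes with $k_i\ll k\ll a_eH_V$. It is convenient to use the variables
\begin{equation}\label{yW}
y=-\frac{\nu c_s}{aH}\, ,\qquad dy=\frac{c_s}{a}\,dt\, ,\qquad x=-ky\, ,\qquad W\equiv\sigma a^4c_s=W_0\,(-y)^{1-2\nu}\, ,
\end{equation}
where $W_0$ is a constant.

Let us identify the small terms in Eq.~(\ref{exact}). The self-gravity of the fluid is measured by
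\begin{equation}\label{selfgrav}
\frac{g}{c_s^2}=\left(\frac{k_i}{k}\right)^2\left(\frac{a_i}{a}\right)^{3-2/\nu} ,
\end{equation}
which is small at the onset and decreases afterwards. While $x\gg1$ the frequency of the mode is much larger than $H$, so a mode that starts in the adiabatic vacuum stays in it, even though $H$ is not yet constant near the onset. Fixing this state at a finite time leaves the usual ambiguity, here of order $(k_i/k)^2$. At the crossing of the sound horizon, $c_sk=aH$, we have $\epsilon=(k_i/k)^{3\nu}$ and $c_s^2=c_e^2(k/k_e)^{2\nu-2}$, and both are very small. We may therefore set $C=c_s^2$ and neglect $3C$ in the friction term. With a prime denoting $d/dy$, Eqs.~(\ref{exact}) and (\ref{wronskian}) become
\begin{equation}\label{reduced}
(W\zeta_k')'+k^2W\zeta_k=0\, ,\qquad \zeta_k\zeta_k'^*-\zeta_k^*\zeta_k'=\frac{ik^2}{9W}\, ,
\end{equation}
and the positive frequency solution is
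\begin{equation}\label{mode}
\zeta_k=\frac13\sqrt{\frac{\pi kx}{4W}}\,H^{(1)}_\nu(x)\, .
\end{equation}
For $x\ll1$ this tends to a constant, with a relative correction of order $x^2$. The neglected friction term multiplies $\dot\zeta$, so at late times it changes $\zeta$ only at relative order $c_s^2x^2$. Thus $\zeta$ is frozen up to terms of order $(k/k_e)^2$ when $\sigma$ reaches $\sigma_e$.

Using $|H^{(1)}_\nu(x)|\to\Gamma(\nu)(2/x)^\nu/\pi$, we find the power spectrum $\mathcal{P}_\zeta=k^3|\zeta_k|^2/(2\pi^2)$,
\begin{equation}\label{spectrum}
\mathcal{P}_\zeta=\frac{2^{2\nu-1}\Gamma(\nu)^2}{36\pi^3W_0}\,k^{5-2\nu}
=A_\nu\,\frac{H^4}{\sigma c_s^5}\bigg|_{c_sk=aH}\, ,\qquad
A_\nu=\frac{\Gamma(\nu)^2}{36\pi^3}\left(\frac2\nu\right)^{2\nu-1} .
\end{equation}
The fluid has no anisotropic stress, so the tensor spectrum is that of de Sitter space, $\mathcal{P}_T=2\kappa^2H_V^2/\pi^2$. Since $\sigma=2\epsilon H^2/\kappa^2$, the spectral index, its running and the tensor-to-scalar ratio are
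\begin{equation}\label{indices}
n_s=6-\frac{4}{3\gamma-1}\, ,\qquad \alpha_s=0\, ,\qquad r=\frac{4\,\epsilon\,c_s^5}{\pi^2A_\nu}\bigg|_{c_sk=aH}\, .
\end{equation}
The first relation can be inverted, and it gives the EoS for any prescribed $n_s<4$,
\begin{equation}\label{gamma}
\gamma=\frac{10-n_s}{3(6-n_s)}\, .
\end{equation}
The spectrum is scale invariant for $\gamma=3/5$, that is for $\nu=5/2$, and it is red for smaller $\gamma$. The reason is simple. For $\gamma=3/5$ the sound speed grows as $a^{3/5}$, which exactly compensates the dilution in the product $\sigma c_s^5$. At this point
\begin{equation}\label{siformulas}
\mathcal{P}_\zeta=\frac{1}{4\pi^2W_0}=\frac{4H^4}{625\pi^2\sigma c_s^5}\, ,\qquad
r=625\,\epsilon\,c_s^5=625\,c_e^5\left(\frac{k_i}{k_e}\right)^{15/2} .
\end{equation}
A spectrum that extends over four decades therefore has $r<10^{-28}$, and a detection of primordial tensor modes of vacuum origin would exclude the model.

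It is instructive to see what happens to $\mathcal{R}$. For $\nu=5/2$ and $x\ll1$, Eq.~(\ref{system}) gives $\mathcal{R}\simeq H\theta\simeq-\frac52c_s^2\zeta$, which grows as $|y|^{-3}$. Our solution thus lies on the growing branch that was set aside in the classification of Ref.~\cite{jk}, and the strong coupling bounds obtained there do not apply to it. The growth is harmless here, since $|\mathcal{R}|$ remains smaller than the constant $|\zeta|$. The homogeneous state is fixed by $\rho$ alone, so a long wavelength perturbation amounts to a shift of time along the same trajectory.

\subsection{Scale Invariance and Non-Gaussianity}

A small sound speed usually leads to $|f_{NL}|\sim1/c_s^2$ \cite{chks}. In our model $c_s$ is extremely small, so we must examine the interactions. By Eq.~(\ref{selfgrav}) the metric perturbation is negligible, and for $c_s\ll1$ the flow is nonrelativistic. We write the local value of the diluting component as $\sigma(t)(1+\delta)$ and the peculiar velocity as $\nabla\theta/a$, and we let $c_s$ denote the background sound speed. The nonlinear continuity and Euler equations in de Sitter space are
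\begin{equation}\label{euler}
\dot\delta+\frac{1}{a^2}\nabla\cdot\big[(1+\delta)\nabla\theta\big]=0\, ,\qquad
\dot\theta+\frac{(\nabla\theta)^2}{2a^2}+c_s^2\,\frac{dU}{d\delta}=0\, ,
\end{equation}
where
\begin{equation}
U(\delta)=\frac{(1+\delta)^\gamma-1-\gamma\delta}{\gamma(\gamma-1)}=\frac{\delta^2}{2}+\frac{\gamma-2}{6}\,\delta^3+\dots\, .
\end{equation}
The omitted terms are of relative order $c_s^2$ and $g/c_s^2$. Equations (\ref{euler}) follow from the action
\begin{equation}\label{action}
S=\int dt\,d^3x\,\sigma a^3\left[\theta\dot\delta-\frac{(1+\delta)(\nabla\theta)^2}{2a^2}-c_s^2U\right]
=\int dy\,d^3x\;W\left[\vartheta\delta'-\frac{1+\delta}{2}(\nabla\vartheta)^2-U\right] ,
\end{equation}
with $\theta=ac_s\vartheta$. Its normalization agrees with the commutator found in section II.

Outside the sound horizon the flow terms decay and $\delta$ becomes a function of $\bm{x}$ only. The density then reaches $\sigma_e$ when the scale factor equals $a_e(1+\delta)^{1/3}$. The nonlinear curvature perturbation on that surface \cite{lms} is therefore
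\begin{equation}\label{nonlinear}
\zeta=\frac13\ln(1+\delta)\, .
\end{equation}

The sound speed enters the second form of the action only through $W$. Under the rescaling $(y,\bm{x},\vartheta)\to\lambda(y,\bm{x},\vartheta)$ at fixed $\delta$, the action is multiplied by $\lambda^{5-2\nu}$. For $\gamma=3/5$ it is invariant, and its only parameter is the overall factor $W_0=1/(4\pi^2\mathcal{P}_\zeta)$. Consequently every connected tree-level $n$-point function of $\zeta$ equals $\mathcal{P}_\zeta^{\,n-1}$ times a scale invariant function of the momenta that contains no parameter.

By Eq.~(\ref{mode}), the variance of $\delta$ per logarithmic interval of $k$ is $\mathcal{P}_\zeta x^4$ inside the sound horizon. It reaches unity at $x\simeq150$ for the observed amplitude, which corresponds to a frequency of about $60H$. We regard the fluid as an effective theory below this frequency, with modes entering it in their ground state, as is usual in inflation. The cutoff does not fall with time, so all modes are equally weakly coupled when they freeze.

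We now calculate the bispectrum for $\gamma=3/5$. The mode function (\ref{mode}) is elementary,
\begin{equation}
\delta_k=\sqrt{P_k}\,\psi_k\, ,\qquad P_k=\frac{9}{2W_0k^3}\, ,\qquad
\psi_k=\left(1+iky-\frac{k^2y^2}{3}\right)e^{-iky}\, ,\qquad
\psi_k'=\frac{k^2y}{3}(1+iky)e^{-iky}\, ,
\end{equation}
up to a constant phase. The cubic Hamiltonian is
\begin{equation}
H_3=\frac{W_0}{y^4}\int d^3x\left[\frac12\,\delta\,(\nabla\vartheta)^2+\frac{\gamma-2}{6}\,\delta^3\right] ,
\end{equation}
where $\vartheta_k=\delta_k'/k^2$ in the interaction picture. The in-in formula \cite{maldacena} gives the late time bispectrum of $\delta$,
\begin{equation}\label{inin}
B_\delta=2W_0P_{k_1}P_{k_2}P_{k_3}\,\mathrm{Im}\int_{-\infty}^{0}\frac{dy}{y^4}
\left[(\gamma-2)\psi_{k_1}\psi_{k_2}\psi_{k_3}-\sum_{\rm cyc}\frac{\bm{k}_2\cdot\bm{k}_3}{k_2^2k_3^2}\,\psi_{k_1}\psi_{k_2}'\psi_{k_3}'\right]^* .
\end{equation}
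We use the symmetric polynomials $k_t=k_1+k_2+k_3$, $e_2=k_1k_2+k_2k_3+k_3k_1$ and $e_3=k_1k_2k_3$. As shown in the Appendix,
\begin{equation}\label{Bdelta}
B_\delta=-\frac{2W_0}{9}P_{k_1}P_{k_2}P_{k_3}\big[(\gamma-2)L_1+L_2\big]\, ,
\end{equation}
with
\begin{align}
L_1&=k_t^3-3k_te_2+e_3+\frac{e_2^2}{k_t}+\frac{e_2e_3}{k_t^2}+\frac{2e_3^2}{3k_t^3}\, ,\label{L1}\\
L_2&=\frac23k_t^3-2k_te_2+\frac43e_3+\frac{e_2^2}{3k_t}+\frac{e_2e_3}{3k_t^2}+\frac{2e_3^2}{k_t^3}\, .\label{L2}
\end{align}
Expanding Eq.~(\ref{nonlinear}) gives $27B_\zeta=B_\delta-\sum_{i<j}P_{k_i}P_{k_j}$, and hence
\begin{equation}
B_\zeta=\frac{3(2\pi^2\mathcal{P}_\zeta)^2}{e_3^3}\left[\frac75L_1-L_2-\sum_ik_i^3\right] .
\end{equation}
With $\sum_ik_i^3=k_t^3-3k_te_2+3e_3$, the result is
\begin{equation}\label{bispectrum}
B_\zeta=\frac45\,\frac{(2\pi^2\mathcal{P}_\zeta)^2}{e_3^3}\,\mathcal{S}\, ,\qquad
\mathcal{S}=-k_t^3+3k_te_2-11e_3+\frac{4e_2^2}{k_t}+\frac{4e_2e_3}{k_t^2}-\frac{4e_3^2}{k_t^3}\, .
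\end{equation}
For $k_1\to0$ with $k_2=k_3$, the function $\mathcal{S}$ vanishes as $k_1^2$. This is the consistency relation \cite{maldacena} for $n_s=1$. It requires a cancellation among the two vertices and the logarithm in Eq.~(\ref{nonlinear}), and so it provides a check of the calculation.

In the standard normalization the nonlinearity parameter is $f_{NL}=2\mathcal{S}/(3\sum_ik_i^3)$. To bound it, let $b_i=1-2k_i/k_t$. These are non-negative by the triangle inequalities and add up to one. Hence $m_2=\sum_{i<j}b_ib_j\le1/3$ and $m_3=b_1b_2b_3\le1/27$. Substituting $e_2=k_t^2(1+m_2)/4$ and $e_3=k_t^3(m_2-m_3)/8$, we get
\begin{equation}
\mathcal{S}=\frac{k_t^3}{16}\left(5m_2^2+20m_3-m_3^2\right) .
\end{equation}
This is non-negative and increases with $m_2$ and $m_3$. At fixed $k_t$ it is therefore largest for the equilateral triangle, where $\sum_ik_i^3$ is smallest. We conclude that for every triangle
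\begin{equation}\label{fnl}
0\le f_{NL}\le f_{NL}^{\rm eq}=\frac{118}{243}\simeq0.49\, .
\end{equation}
For the observed tilt these values receive corrections of order $1-n_s$.

The shape also distinguishes the fluid from a slowly rolling field. At leading order in slow roll, a $P(X,\phi)$ model with sound speed $c_\phi$ has $B_\zeta=4(2\pi^2\mathcal{P}_\zeta)^2\mathcal{A}/e_3^3$, where \cite{chks}
\begin{equation}
\mathcal{A}=\frac18\left(\frac{1}{c_\phi^2}-1\right)\left(k_t^3-3k_te_2+11e_3-\frac{4e_2^2}{k_t}-\frac{4e_2e_3}{k_t^2}\right)+\beta\,\frac{e_3^2}{k_t^3}
\end{equation}
and $\beta$ is a model dependent constant. Equation (\ref{bispectrum}) has this form with $\beta=-4/5$ and $1/c_\phi^2-1=-8/5$, which no real $c_\phi$ can satisfy.

\subsection{The Exit from Inflation}\label{secexit}

The predictions above hold for any local exit which is set off at $\sigma=\sigma_e$ and which leaves the long wavelength $\zeta$ unchanged. We now show that there is such an exit which is causal and obeys the second law. We give the fluid an internal variable $\chi$ and a radiation component $\rho_r$, with a common four-velocity and with
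\begin{equation}
\rho=\mathcal{V}(\chi)+\sigma+\rho_r\, ,\qquad p=-\mathcal{V}(\chi)+p_\sigma+\frac{\rho_r}{3}\, .
\end{equation}
Writing $\Theta=\nabla_\mu u^\mu$, we supplement the Euler equation by
\begin{equation}\label{exiteqs}
u^\mu\partial_\mu\sigma=-(\sigma+p_\sigma)\Theta\, ,\qquad
u^\mu\partial_\mu\chi=Q(\sigma)\, ,\qquad
u^\mu\partial_\mu\rho_r=-\frac43\rho_r\Theta-Q\,\frac{d\mathcal{V}}{d\chi}\, ,
\end{equation}
which conserve the total energy. The smooth function $Q$ vanishes for $\sigma\ge\sigma_e$, and it rises to the constant value $1$ within about one e-fold after the density has dropped below $\sigma_e$. The vacuum energy is $\mathcal{V}=V$ for $\chi\le\chi_1$ and $\mathcal{V}=Ve^{-\Gamma(\chi-\chi_1)}$ for $\chi\ge\chi_1$, where $\Gamma>0$ and $\chi_1\sim1/H_V$ is reached after $Q$ has saturated. This delay makes the decay rate independent of the local density.

Initially $\chi=\rho_r=0$, so the fluid is exactly the barotropic fluid (\ref{eos}) while the observable perturbations are generated. The later stage is dissipative, and $-4\mathcal{V}/3$ acts as a bulk pressure with relaxation time $1/\Gamma$. The source terms in Eq.~(\ref{exiteqs}) contain no derivatives of the fluid variables. The characteristics are therefore the flow lines and a sound cone with
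\begin{equation}
c_{\rm tot}^2=\frac{c_s^2(\sigma+p_\sigma)+\frac13\cdot\frac43\rho_r}{\sigma+p_\sigma+\frac43\rho_r}\, .
\end{equation}
This is a weighted mean of $c_s^2$ and $1/3$, so $0<c_{\rm tot}^2\le1/3$ throughout. The entropy density $s_r$ and the temperature $T$ of the radiation satisfy $T\nabla_\mu(s_ru^\mu)=-Q\,d\mathcal{V}/d\chi\ge0$, which is the second law.

The background is that of an exponentially decaying vacuum (see also \cite{sb}). Let $t=0$ and $a=a_1$ when $\chi=\chi_1$, and neglect $\sigma\ll V$. The Friedmann equations give $\dot H+2H^2=2H_V^2e^{-\Gamma t}$, or equivalently $d^2(a^2)/dt^2=4H_V^2e^{-\Gamma t}a^2$. The solution with $H(0)=H_V$ is given by modified Bessel functions,
\begin{equation}
\frac{a^2}{a_1^2}=s_1\Big\{\big[I_0(s_1)+I_1(s_1)\big]K_0(s)+\big[K_1(s_1)-K_0(s_1)\big]I_0(s)\Big\}\, ,\qquad
s=s_1e^{-\Gamma t/2}\, ,\qquad s_1=\frac{4H_V}{\Gamma}\, .
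\end{equation}
At late times $K_0(s)\simeq\Gamma t/2$, so that $a\propto t^{1/2}$ and
\begin{equation}\label{radiation}
a^4\rho_r\to a_1^4\,V\big[I_0(s_1)+I_1(s_1)\big]^2\, .
\end{equation}
Inflation thus ends in a radiation dominated Universe.

Finally we follow the perturbations through this stage. Every region starts from the same state $(\sigma,\chi,\rho_r)=(\sigma_e,0,0)$ and then follows the same homogeneous trajectory. On large scales the pressure is therefore a unique function of the energy density, and $\zeta$ is conserved nonlinearly up to gradient terms \cite{wmll,lms}. The gradient term in Eq.~(\ref{system}) is small provided $H\theta$ does not become much larger than $\zeta$. This holds during the short delay, because $c_s^2\le1/3$. It also holds once $\epsilon$ has risen, because the Poisson equation gives $\mathcal{R}-\zeta=(k/aH)^2\Phi/(3\epsilon)$. The corrections to our spectrum from the exit are thus of order $(k/a_eH_V)^2$. The spectrum at $k\gtrsim a_eH_V$ depends on the function $Q$, and we do not calculate it.

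\subsection{Comparison with the Observational Data}

The Planck value $n_s=0.9649\pm0.0042$ \cite{planck} corresponds, by Eq.~(\ref{gamma}), to $\gamma=0.5981\pm0.0002$. The larger value $n_s=0.9743\pm0.0034$, obtained when the ACT, lensing and baryon acoustic oscillation data are added \cite{act}, corresponds to $\gamma=0.5986\pm0.0002$. It remains to check that the amplitude and the range of scales can be correct at the same time.

We take $n_s=0.965$, so that $\nu=2.5175$ and $A_\nu\simeq6.4\times10^{-4}$. We choose $V=(10\,\mathrm{GeV})^4$, which gives $H_V\simeq2.4\times10^{-17}\,\mathrm{GeV}$, and we let the pivot mode $k_*=0.05\,\mathrm{Mpc}^{-1}$ cross the sound horizon when $\epsilon=10^{-28}$. The amplitude $\mathcal{P}_\zeta(k_*)=2.1\times10^{-9}$ then requires $c_s\simeq4.3\times10^{-8}$ at that time. By Eq.~(\ref{sound}) this fixes $\sigma_0\simeq2\times10^{-60}\,\mathrm{GeV}^4$, which is about $7\times10^6H_V^4$.

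We place the trigger at $c_e=0.1$, that is at $\sigma_e\simeq6\times10^3\sigma_0$. At crossing $\epsilon\propto k^{-3\nu}$ and $c_s\propto k^{\nu-1}$, so
\begin{equation}\label{window}
k_i\simeq10^{-5}\,\mathrm{Mpc}^{-1}\, ,\qquad a_eH_V\simeq80\,\mathrm{Mpc}^{-1}\, ,\qquad k_e\simeq800\,\mathrm{Mpc}^{-1}\, ,
\end{equation}
and the polytropic phase lasts $\nu\ln(k_e/k_i)\simeq46$ e-folds. The window $k_i\ll k\ll a_eH_V$ contains all the scales measured in the microwave background anisotropies. For $10^{-3}\le k/\mathrm{Mpc}^{-1}\le1$, the expansion parameters $(k_i/k)^2$ and $(k/a_eH_V)^2$ are below $2\times10^{-4}$.

The rate $\Gamma$ must be chosen so that these modes have the stated size today. Let the present scale factor be unity and the present temperature be $T_0$, and let $g_r\simeq80$ be the number of relativistic species at reheating. Equation (\ref{radiation}) and entropy conservation give
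\begin{equation}
a_1H_V=H_VT_0\left(\frac{3.9}{g_r}\right)^{1/3}\left(\frac{\pi^2g_r}{30V}\right)^{1/4}\big[I_0(s_1)+I_1(s_1)\big]^{-1/2}
\simeq\frac{7\times10^{7}\,\mathrm{Mpc}^{-1}}{\sqrt{I_0(s_1)+I_1(s_1)}}\, .
\end{equation}
For a delay of two e-folds, Eq.~(\ref{window}) requires $a_1H_V\simeq600\,\mathrm{Mpc}^{-1}$. This is satisfied for $s_1\simeq25$, that is for $\Gamma\simeq0.16H_V$. The radiation era then begins at a temperature of about $1\,\mathrm{GeV}$, well before nucleosynthesis.

The observables are collected in Table \ref{tab}. The first two entries are fitted, by means of $\sigma_0$ and $\gamma$. The vanishing running, the negligible $r$ and the bispectrum are predictions. The running also agrees with the ACT value $0.0062\pm0.0052$ \cite{act}.

\begin{table}[h]
\caption{\label{tab}The Observables of the Polytropic Fluid for $V^{1/4}=10$ GeV and $\gamma=0.59815$}
\begin{tabular}{lcc}
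\hline\hline
Observable & Polytropic fluid & Data \cite{planck,planckng,bk}\\
\hline
$10^9\,\mathcal{P}_\zeta(k_*)$ & $2.1$ & $2.10\pm0.03$\\
$n_s$ & $0.965$ & $0.9649\pm0.0042$\\
$\alpha_s$ & $0$ & $-0.0045\pm0.0067$\\
$r$ & $9\times10^{-63}$ & $<0.036$\\
$f_{NL}$, squeezed & $O(1-n_s)$ & $-0.9\pm5.1$\\
$f_{NL}$, equilateral & $\simeq0.5$ & $-26\pm47$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{LQC Fluid Description}

The EoS (\ref{eos}) is regular and stable at all densities, so it can be used in Eq.~(\ref{lqc}) without modification. Going backwards in time, $\sigma$ grows at least as fast as $a^{-3}$ and reaches $\rho_c-V$ at a nonzero scale factor. There $H=0$ and $\dot H=\kappa^2f/2>0$, so the initial singularity is replaced by a bounce. The bounce is followed by an almost pressureless era, and then by the inflationary phase described above.

The action (\ref{action}) describes the fluid on a fixed de Sitter background, and it does not use the Friedmann equation. Suppose that the perturbations propagate on the effective metric and are in the adiabatic vacuum during inflation. Then the spectrum (\ref{spectrum}), the indices $n_s$ and $\alpha_s$ and the bispectrum (\ref{bispectrum}) hold in LQC as well, with $H_V^2=\kappa^2V(1-V/\rho_c)/3$. For the parameters above $V/\rho_c\sim10^{-72}$, so the change is negligible. We have not evolved the perturbations through the bounce itself, which would require a choice among the LQC perturbation schemes.

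\section{Conclusions}

We have shown that the failure of the fluid models of Ref.~\cite{oik} is not a general property of barotropic fluids, and that the superluminal sound speed of Refs.~\cite{chen,rms} is not needed for a red tilt. A vacuum energy plus a polytrope with $\gamma$ slightly below $3/5$ is stable and causal, and its own vacuum fluctuations have the observed amplitude and spectral index. It predicts no running, no observable tensor modes, and a small bispectrum of fixed shape with $f_{NL}^{\rm eq}\simeq118/243$. The fluctuations remain weakly coupled although both $\epsilon$ and $c_s$ change by many orders of magnitude, because the nonlinear action is scale invariant at $\gamma=3/5$.

The model has limitations. The index $\gamma$ is fitted to the measured tilt, and the energy scale of inflation is low. The exit requires a departure from barotropic behavior, which we showed to be unavoidable for any stable fluid. We have also not found a viable fluid bounce without inflation. The main open problem is to identify a microscopic system whose pressure scales as the $3/5$ power of its density over the required range.

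\section*{Appendix: The Integrals $L_1$ and $L_2$}

In this Appendix we evaluate Eq.~(\ref{inin}). Near $y=0$ the square bracket has the form $\mu_0+\mu_2y^2+\mu_4y^4+O(y^5)$ with real $\mu_j$. The imaginary part of the integral therefore converges, and the power divergences of the real part may be discarded. We rotate the contour to $y=iz$ and keep the finite part, denoted by f.p. The function $\psi_k^*$ becomes $E(kz)$, with $E(q)=(1+q+q^2/3)e^{-q}$, and the measure gives a factor $-i$. This yields Eq.~(\ref{Bdelta}) with
\begin{align}
L_1&=9\;\mathrm{f.p.}\!\int_0^\infty\frac{dz}{z^4}\,E(k_1z)E(k_2z)E(k_3z)\, ,\qquad
L_2=\sum_{\rm cyc}(\bm{k}_2\cdot\bm{k}_3)\,M_1\, ,\\
M_1&=\mathrm{f.p.}\!\int_0^\infty\frac{dz}{z^2}\,E(k_1z)(1+k_2z)(1+k_3z)e^{-(k_2+k_3)z}\, .
\end{align}
For $m\ge0$ we use
\begin{equation}
\int_0^\infty dz\,z^me^{-k_tz}=\frac{m!}{k_t^{m+1}}\, ,\qquad
\mathrm{f.p.}\!\int_0^\infty\frac{dz}{z^{m+1}}\,e^{-k_tz}=\frac{(-k_t)^m}{m!}\left(\ell+\sum_{j=1}^m\frac1j\right) .
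\end{equation}
Here $\ell$ is a logarithm of the cutoff that does not depend on $m$. It cancels in $L_1$ and $M_1$, since their integrands have no $1/z$ term.

The product of the three functions $E$ equals $e^{-k_tz}$ times
\begin{equation}
1+k_tz+\frac{k_t^2+e_2}{3}z^2+\frac{k_te_2}{3}z^3+\frac{e_2^2+k_te_3}{9}z^4+\frac{e_2e_3}{9}z^5+\frac{e_3^2}{27}z^6\, .
\end{equation}
The first four terms contribute $k_t^3/9-k_te_2/3$ to the integral. The last three contribute $(e_2^2+k_te_3)/(9k_t)+e_2e_3/(9k_t^2)+2e_3^2/(27k_t^3)$. Nine times their sum is Eq.~(\ref{L1}).

In the same way,
\begin{equation}
M_1=-k_t+\frac{e_2}{k_t}+\frac{e_3}{k_t^2}+\frac{k_1^2}{3}\left(\frac{2}{k_t}-\frac{k_1}{k_t^2}+\frac{2k_2k_3}{k_t^3}\right) .
\end{equation}
Momentum conservation gives $\bm{k}_2\cdot\bm{k}_3=k_1^2-k_t^2/2+e_2$. In the cyclic sum, the first three terms of $M_1$ contribute
\begin{equation}
\frac12k_t^3-\frac32k_te_2-\frac12e_3+\frac{e_2^2}{k_t}+\frac{e_2e_3}{k_t^2}\, .
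\end{equation}
After the power sums $\sum_ik_i^n$ with $n\le5$ are expressed by Newton's identities, the remaining term contributes
\begin{equation}
\frac16k_t^3-\frac12k_te_2+\frac{11}{6}e_3-\frac{2e_2^2}{3k_t}-\frac{2e_2e_3}{3k_t^2}+\frac{2e_3^2}{k_t^3}\, .
\end{equation}
The sum of these two expressions is Eq.~(\ref{L2}).

\end{document}
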